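\documentclass[reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Inhomogeneous NS Equations]{On the Failure of Liouville Type Theorems for the Inhomogeneous Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth stationary solutions of the inhomogeneous incompressible Navier-Stokes equations on $\R^2$, with density $0<\rho\le1$, whose velocity is nonconstant and grows more slowly than every positive power of $|x|$. For constant density, growth of any order below $1/3$ forces the velocity to be constant, so this theorem does not extend to variable density with any positive exponent. We also show that, among flows whose mass flux is bounded by a large number $m$, the least possible growth exponent is of exact order $1/m$.
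\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stationary Navier-Stokes system for an incompressible fluid of variable density on $\R^2$,
\begin{align}
\nabla\cdot(\rho v)&=0,\qquad \nabla\cdot v=0, \label{eq:mass}\\
\rho\, v\cdot\nabla v&=-\nabla P+\Delta v. \label{eq:mom}
\end{align}
The unknowns are the density $\rho\ge0$, the velocity $v$ and the pressure $P$. The viscosity is normalized to $1$.

One expects $v$ to be constant unless it is large at infinity. The straining flow $v=(-x_1,x_2)$ with $\rho\equiv1$ shows that linear growth has to be excluded. When $\rho\equiv1$ there is a simple source of rigidity: the vorticity $\omega=\nabla^\perp\cdot v$ satisfies
\begin{equation}\label{eq:vort}
v\cdot\nabla\omega=\Delta\omega .
\end{equation}
If $\omega\to0$ at infinity, the maximum principle gives $\omega=0$. Then $v$ is harmonic, and it is constant if its growth is sublinear.

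Equation \eqref{eq:vort} underlies the planar Liouville theory. Gilbarg and Weinberger \cite{GW} proved that $v$ is constant if $\nabla v\in L^2$. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved the same for $v\in L^\infty$. Fuchs and Zhong \cite{FZ} showed that
\begin{equation}\label{eq:growth}
|v(x)|\le C(1+|x|)^\alpha
\end{equation}
suffices when $\alpha<1/7$, and Bildhauer, Fuchs and Zhang \cite{BFZ} reached $\alpha<1/3$.

For variable density the curl of \eqref{eq:mom} contains the additional term $\nabla^\perp\rho\cdot(v\cdot\nabla v)$, and the maximum principle is lost. The available Liouville theorems rest on the energy identity and require integrability of $v$; see Ding and Tan \cite{DT} and the references there. It is natural to ask whether \eqref{eq:growth}, for some $\alpha>0$, still forces $v$ to be constant when $\rho$ is bounded. To our knowledge no nonconstant solution of sublinear growth was known. We show that the answer is negative for every $\alpha>0$.

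By \eqref{eq:mass} there is a function $H$ with
\begin{equation}\label{eq:H}
\rho v=\nabla^\perp H,\qquad H(0)=0 .
\end{equation}
Up to sign, $H(x)$ is the mass flux across a curve joining $0$ to $x$. For $0<m<\infty$ let $a(m)$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:a}
\cos^2\frac{\pi a}{2}=\frac{m^2}{4+m^2}\,(1-a^2),
\end{equation}
and put $a(0)=1$, $a(\infty)=0$. We shall see that $m\,a(m)\to4/\sqrt{\pi^2-4}$ as $m\to\infty$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $0<m\le\infty$. There is a smooth solution of \eqref{eq:mass}--\eqref{eq:mom} on $\R^2$ such that $0<\rho\le1$, $\sup|H|=m$, $v(0)=0$ and
\begin{equation}\label{eq:rate}
\lim_{|x|\to\infty}\frac{\log|v(x)|}{\log|x|}=a(m).
\end{equation}
In particular, for $m=\infty$ the velocity is nonconstant and satisfies \eqref{eq:growth} for every $\alpha>0$, with $C$ depending on $\alpha$.
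\end{theorem}

\begin{remark}
Adding dummy variables gives solutions with the same upper bounds on $\R^d$ for every $d\ge2$.
\end{remark}

The next theorem is an elementary complement. It shows that slow growth requires a large mass flux.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $(\rho,v,P)$ be a smooth solution of \eqref{eq:mass}--\eqref{eq:mom} on $\R^2$ with $v$ nonconstant, and let $\mu(R)=\sup_{|x|\le R}|H|$. Then there is $c>0$ such that, for all large $R$,
\begin{equation}\label{eq:lower}
\sup_{|x|\le R}|v|\ge\frac{c}{1+\mu(R)}\exp\Big(c_0\int_1^R\frac{\dd t}{t\,(1+\mu(t))}\Big).
\end{equation}
\end{theorem}

\begin{remark}
If $|H|\le m$, then \eqref{eq:growth} with $\alpha<c_0/(1+m)$ forces $v$ to be constant. Hence the exponent in Theorem \ref{thm:main} is optimal up to an absolute factor.
\end{remark}

\begin{remark}
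We do not settle the case of bounded velocity, nor that of a finite Dirichlet integral. By \eqref{eq:lower}, a bounded nonconstant solution must satisfy $\limsup\mu(R)/\log R\ge c_0$, which is beyond the reach of our construction. Our densities are positive but have infimum $0$, and we do not know whether examples with $\inf\rho>0$ exist.
\end{remark}

In our solutions two heavy streams arrive along the $x_1$-axis, collide, and leave along the $x_2$-axis. Their inertia carries them through the light fluid with little loss of speed. Following Frolov \cite{Fr}, we take the density to be a function of the stream function. We then write the convection term as a skew-symmetric coefficient, as in Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}. That paper is the closest earlier work. It treats the scalar equation $\Delta u=b\cdot\nabla u$ with a prescribed divergence-free drift, proves the Liouville theorem when the stream function of $b$ is in $BMO$, and gives a counterexample when it is $O(\log|x|\log\log|x|)$. In our problem there is a pressure, and the drift is determined by the solution.

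At large scales our coefficient resembles a checkerboard, as in Kellogg's example \cite{Ke} for scalar equations. In Section \ref{sec:lin} we analyze the checkerboard problem. In Section \ref{sec:main} we let its amplitude increase very slowly with the scale and close a fixed point argument. Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}.

\subsubsection*{Notations}
\begin{itemize}
\item $X\lesssim Y$ means $X\le CY$ with an absolute constant, and a subscript as in $\lesssim_j$ indicates a dependence. $X\sim Y$ means that $X/Y$ lies between two positive absolute constants wherever $Y\neq0$.
\item $(r,\theta)$ are polar coordinates, $B_R=\{r<R\}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\sigma(x)=\operatorname{sgn}(x_1x_2)$.
\item A function is \emph{symmetric} if it is odd in $x_1$ and odd in $x_2$.
\item $N_R(\psi)=\|\nabla^2\psi\|_{L^2(B_R)}$. For symmetric $\psi$, both $\psi$ and $\nabla\psi$ have mean zero, so $N_R$ is equivalent to the norm of $W^{2,2}(B_R)$.
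\end{itemize}

\section{Lemmas on the Linear Problem}\label{sec:lin}

Write $v=\nabla^\perp\psi$. By \eqref{eq:H} we have $\rho v\cdot\nabla v_i=-\nabla\cdot(H\nabla^\perp v_i)$. Testing \eqref{eq:mom} with $\nabla^\perp\varphi$ therefore gives
\begin{equation}\label{eq:weak}
\sum_{i=1}^2\int\big(\nabla\partial_i\psi+H\,\nabla^\perp\partial_i\psi\big)\cdot\nabla\partial_i\varphi\dd x=0 .
\end{equation}
Given any $H\in L^\infty(B_R)$, we call $\psi\in W^{2,2}(B_R)$ an \emph{$H$-solution} in $B_R$ if \eqref{eq:weak} holds for all $\varphi\in W^{2,2}_0(B_R)$. In that case $\psi(R\,\cdot)$ is an $H(R\,\cdot)$-solution in $B_1$.

The term containing $H$ vanishes pointwise when $\nabla^2\varphi$ is a multiple of $\nabla^2\psi$. By the Lax-Milgram lemma there is thus a unique $H$-solution with given boundary data, and it is symmetric if $H$ and the data are. Moreover, if $\psi$ is an $H$-solution, $\psi'$ is an $H'$-solution and $\psi-\psi'\in W^{2,2}_0(B_R)$, then testing with $\psi-\psi'$ gives
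\begin{equation}\label{eq:comp}
N_R(\psi-\psi')\le\|(H-H')\nabla^2\psi\|_{L^2(B_R)} .
\end{equation}

\begin{lemma}\label{lem:int}
Let $\psi$ be an $H$-solution in $B_{2R}$ with $|H|\le\mu$. For every affine function $\ell$,
\begin{align}
N_R(\psi)&\lesssim(1+\mu)\big(R^{-1}\|\nabla(\psi-\ell)\|_{L^2(B_{2R})}+R^{-2}\|\psi-\ell\|_{L^2(B_{2R})}\big),\label{eq:cacc}\\
N_R(\psi)^2&\lesssim(1+\mu)\big(N_{2R}(\psi)^2-N_R(\psi)^2\big).\label{eq:hole}
\end{align}
Furthermore there is $q=q(\mu)>2$ such that, if $R=\frac12$ and $\psi$ is symmetric,
\begin{equation}\label{eq:mey}
\|\nabla^2\psi\|_{L^q(B_{1/2})}+\|\psi\|_{C^{1,1-2/q}(\overline B_{1/2})}\lesssim_\mu N_1(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cut-off between $B_R$ and $B_{2R}$, and take $\varphi=\chi^4(\psi-\ell)$ in \eqref{eq:weak}. We get
\[
\int\chi^4|\nabla^2\psi|^2\lesssim(1+\mu)\int_{B_{2R}\setminus B_R}\chi^2|\nabla^2\psi|\,\big(R^{-1}|\nabla(\psi-\ell)|+R^{-2}|\psi-\ell|\big).
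\]
The Cauchy-Schwarz inequality gives \eqref{eq:cacc}. Poincar\'e's inequality on the annulus, with a suitable $\ell$, gives \eqref{eq:hole}.

By the Sobolev-Poincar\'e inequality, \eqref{eq:cacc} bounds the $L^2$ average of $|\nabla^2\psi|$ on any ball by its $L^1$ average on the doubled ball. Gehring's lemma \cite[Chapter V]{Gi} says that such a reverse H\"older inequality implies the interior $L^q$ bound for some $q>2$. Morrey's embedding completes the proof of \eqref{eq:mey}.
\end{proof}

We turn to the checkerboard $H=m\sigma$, where $0\le m<\infty$. Let $\psi$ be a symmetric $m\sigma$-solution. It is biharmonic in the first quadrant. Near a half-axis $H$ does not depend on the tangential variable, so \eqref{eq:cacc} applies to tangential difference quotients, and $\Delta^2\psi=0$ then controls the normal derivatives. Hence $\psi$ is smooth in the closed quadrant away from the origin, with scale-invariant bounds depending only on an upper bound for $m$.

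Integration by parts in \eqref{eq:weak} gives $\partial_2^2\psi+m\partial_1\partial_2\psi=0$ on $\{x_2=0\}$ and $\partial_1^2\psi-m\partial_1\partial_2\psi=0$ on $\{x_1=0\}$. Put
\[
\psi=r\,w(s,t),\qquad s=\log r,\qquad t=\theta-\tfrac\pi4\in I:=[-\tfrac\pi4,\tfrac\pi4].
\]
Then
\begin{equation}\label{eq:strip}
\big(\partial_t^2+(1+\partial_s)^2\big)\big(\partial_t^2+(1-\partial_s)^2\big)w=0,\qquad w=w_{tt}+m\,w_{st}=0\ \text{ on }\partial I .
\end{equation}
Conversely, a symmetric $W^{2,2}$ function which is smooth in the closed quadrant away from $0$ and satisfies \eqref{eq:strip} is an $m\sigma$-solution. Indeed, it suffices to use smooth symmetric test functions. These are $O(r^2)$ and can be cut off at the origin.

For $w=e^{\lambda s}h(t)$ the problem \eqref{eq:strip} becomes
\begin{equation}\label{eq:ode}
L_\lambda h:=h''''+2(1+\lambda^2)h''+(1-\lambda^2)^2h=0,\qquad h=h''+m\lambda h'=0\ \text{ on }\partial I .
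\end{equation}
Let $\Sigma=\{\lambda\in\mathbb C:|\re\lambda|\le2\}$.

\begin{lemma}\label{lem:prof}
Let $0\le m<\infty$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:ode} has a nonzero solution for $\lambda\in\Sigma$ only when $\lambda=\pm a(m)$, and then it is unique up to a factor. The solution operator of the corresponding inhomogeneous problem is meromorphic in $\Sigma$, with simple poles at these two points.
\item[(ii)] There is a symmetric $m\sigma$-solution $\Psi_m$ on $\R^2$, homogeneous of degree $1+a(m)$, with
\begin{equation}\label{eq:prof}
\Psi_m\sim r^{1+a(m)}\sin2\theta,\qquad|\nabla\Psi_m|\sim r^{a(m)} .
\end{equation}
The map $m\mapsto\Psi_m$ is continuous into $W^{2,2}(B_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sn=\sin\frac{\pi\lambda}2$, $\cs=\cos\frac{\pi\lambda}2$ and $f(\lambda)=\cs^2/(1-\lambda^2)$. The function $f$ is entire and even. Let $\tau\in[0,1]$. On $\partial\Sigma$ the number $\cs^2=\cosh^2(\frac\pi2\im\lambda)$ is positive, whereas $\tau(1-\lambda^2)$ is never a positive real number. Also $|f|\to\infty$ as $|\im\lambda|\to\infty$ in $\Sigma$. By the argument principle, $f-\tau$ has as many zeros in $\Sigma$ as $f$, namely two.

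Since $f(0)=1$ and $f(1)=0$, for $\tau<1$ these are simple zeros $\pm a$ with $a\in(0,1]$, and for $\tau=1$ there is a double zero at $0$. In particular $a(m)$ is well defined and continuous on $[0,\infty]$. Its asymptotics follow from $f=1-(\frac{\pi^2}4-1)\lambda^2+O(\lambda^4)$. As $\sn^2-\lambda^2=(1-\lambda^2)(1-f)$, the zeros in $\Sigma$ are as follows: $\sn+\lambda$ vanishes only at $0$, and $\sn-\lambda$ only at $0,\pm1$. All these zeros are simple.

We use the classical corner solutions of the biharmonic equation (cf.\ \cite{Mo}). With $\lambda_\pm=1\pm\lambda$, let
\[
E_\lambda=\frac{\cos(\lambda_+t)\cos\frac{\pi\lambda_-}4-\cos(\lambda_-t)\cos\frac{\pi\lambda_+}4}{\sn+\lambda},\qquad
O_\lambda=\frac{\sin(\lambda_+t)\sin\frac{\pi\lambda_-}4-\sin(\lambda_-t)\sin\frac{\pi\lambda_+}4}{\sn-\lambda}.
\]
The singularities in $\Sigma$ are removable. Both functions solve $L_\lambda h=0$ and vanish on $\partial I$. The first is even, the second is odd, and at $t=\frac\pi4$
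\[
E_\lambda'=O_\lambda'=-1,\qquad E_\lambda''=-\frac{2\lambda\cs}{\sn+\lambda},\qquad O''_\lambda=-\frac{2\lambda\cs}{\sn-\lambda}.
\]
Because $\frac{\pi\lambda_+}4+\frac{\pi\lambda_-}4=\frac\pi2$, the even solutions $\cos(\lambda_\pm t)$ do not both vanish at $\frac\pi4$, and neither do the odd solutions $\sin(\lambda_\pm t)$. Hence $E_\lambda$ and $O_\lambda$ span all solutions of $L_\lambda h=0$ which vanish on $\partial I$. It follows that the problem $L_\lambda h=F$, $h=h'=0$ on $\partial I$, is uniquely solvable, with holomorphic dependence on $\lambda\in\Sigma$.

For $h=\alpha E_\lambda+\beta O_\lambda$, the remaining boundary conditions in \eqref{eq:ode} read
\begin{equation}\label{eq:2x2}
\frac{2\lambda\cs}{\sn+\lambda}\,\alpha+m\lambda\beta=0,\qquad m\lambda\alpha+\frac{2\lambda\cs}{\sn-\lambda}\,\beta=0 .
\end{equation}
The determinant of this system is
\[
(4+m^2)\,\frac{\lambda^2}{1-f}\,\Big(f-\frac{m^2}{4+m^2}\Big).
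\]
Its only zeros in $\Sigma$ are simple ones at $\pm a(m)$. The inhomogeneous problem reduces to the one with $h=h'=0$ on $\partial I$ and to a $2\times2$ system with this matrix. This proves (i).

At $\lambda=a=a(m)$ a solution of \eqref{eq:2x2} is $(1,-\kappa)$, where $\kappa=\sqrt{(\sn-a)/(\sn+a)}$. This expression extends continuously to $a\in[0,1]$, with values in $[0,1)$. The function $h_a=E_a-\kappa O_a$ satisfies
\[
h_a'(-\tfrac\pi4)=1+\kappa>0,\qquad h_a'(\tfrac\pi4)=-(1-\kappa)<0 .
\]
We claim that $h_a>0$ inside $I$ for all $a\in[0,1]$. For $a=1$ we have $h_1=\frac12\cos2t$. For $a<1$, an interior zero would give $h_a$ at least four zeros in $I$, counted with multiplicity. The function $y=\cos((1+a)t)$ is positive on $I$, and
\[
g:=h_a''+(1+a)^2h_a=y^{-1}\big(y^2(h_a/y)'\big)' .
\]
By Rolle's theorem $g$ would have two zeros in $I$. Since $g''+(1-a)^2g=0$, this forces $g=0$, and then $h_a=0$, a contradiction.

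The family $h_a$ is continuous in $C^2(I)$ for $a\in[0,1]$. Thus $h_a\sim\sin2\theta$ and $|h_a|+|h_a'|\sim1$ uniformly in $a$. The symmetric extension $\Psi_m$ of $r^{1+a}h_a$, with $a=a(m)>0$, has the properties in (ii).
\end{proof}

The next lemma says that $\Psi_m$ is the dominant mode at the origin. The proof follows Kondrat'ev's method \cite{Ko}.

\begin{lemma}\label{lem:exp}
Let $0\le m\le j$ and let $\psi$ be a symmetric $m\sigma$-solution in $B_{1/2}$. There is $\gamma\in\R$ such that
\[
|\gamma|\lesssim_jN_{1/2}(\psi),\qquad N_R(\psi-\gamma\Psi_m)\lesssim_jR^2N_{1/2}(\psi)\quad\text{for }0<R\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Assume $N_{1/2}(\psi)=1$. Then all derivatives of $w=\psi/r$ are bounded for $s\le-1$, with bounds depending on $j$. Let $\chi(s)$ be smooth, equal to $1$ for $s\le-2$ and to $0$ for $s\ge-1$. For $\re\lambda<0$ put $W(\lambda)=\int e^{-\lambda s}\chi w\dd s$. By \eqref{eq:strip},
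\[
L_\lambda W=F(\lambda),\qquad W=0,\quad W''+m\lambda W'=g(\lambda)\ \text{ on }\partial I .
\]
Here $F$ and $g$ are transforms of smooth functions supported in $-2\le s\le-1$. They are entire and decay faster than any power of $|\im\lambda|$ in $\Sigma$. By Lemma \ref{lem:prof}, $W$ extends meromorphically to $\Sigma$. Its only possible pole with $\re\lambda>-a(m)$ is a simple one at $a(m)$. The residue solves \eqref{eq:ode}, so it is a multiple of $h_{a(m)}$.

Multiply the equation by $\overline W$, integrate over $I$ and take real parts. With $[\,\cdot\,]$ denoting the difference of the values at the endpoints, we find
\[
\|W''\|_2^2-2\re(1+\lambda^2)\|W'\|_2^2+\re\big((1-\lambda^2)^2\big)\|W\|_2^2+m\re\lambda\,\big[|W'|^2\big]
=\re\Big(\int_IF\,\overline W+\big[g\overline{W'}\big]\Big).
\]
We have $\|W'\|_\infty^2\lesssim\|W'\|_2\|W''\|_2$. Hence, for $\lambda\in\Sigma$ with $|\im\lambda|$ large depending on $j$,
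\[
\|W\|_{W^{2,2}(I)}\lesssim_j\|F\|_2+|g| .
\]
On the rest of the line $\re\lambda=2$ the same bound holds by continuity in $(\lambda,m)$.

We may therefore move the contour in the inversion formula from $\re\lambda=-a(m)/2$ to $\re\lambda=2$. This gives
\[
\chi w=\gamma\,e^{a(m)s}h_{a(m)}+\frac1{2\pi i}\int_{\re\lambda=2}e^{\lambda s}W(\lambda)\dd\lambda .
\]
The last term and its first two $s$-derivatives are $\lesssim_je^{2s}$ in $W^{2,2}(I)$. This proves the second estimate for $R\le e^{-2}$. Taking $R=e^{-2}$ bounds $\gamma$, and the remaining range of $R$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We look for an odd increasing function $M$ and a symmetric $\psi$ which is an $M(\psi)$-solution. Then $v=\nabla^\perp\psi$ and $\rho=M'(\psi)$ solve \eqref{eq:mass}--\eqref{eq:mom}, with $H=M(\psi)$.

\subsection{Coefficients close to a checkerboard at every scale}

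We first show that closeness to the profile is inherited by smaller balls.

\begin{lemma}\label{lem:step}
For each integer $j\ge1$ there are $\Lambda_j\ge4$ and $\eta_j,\varepsilon_j\in(0,1)$, the last two nonincreasing in $j$, with the following property. Let $m,m'\in[0,j]$ with $|m-m'|\le\varepsilon_j$, and put $a=a(m)$. Let $H$ be symmetric with
\[
|H|\le j,\qquad\frac1{|B_1|}\int_{B_1}|H-m\sigma|\le\varepsilon_j,
\]
and let $\psi$ be a symmetric $H$-solution in $B_1$.
\begin{enumerate}
\item[(i)] If $\psi-\Psi_m\in W^{2,2}_0(B_1)$, then $N_1(\psi-\Psi_m)\le\eta_j$.
\item[(ii)] If $N_1(\psi-\Psi_m)\le\eta_j$, then
\begin{equation}\label{eq:point}
\psi\sim r^{1+a}\sin2\theta,\qquad|\nabla\psi|\sim r^a\qquad\text{for }\ \tfrac1{2\Lambda_j}\le r\le\tfrac12 ,
\end{equation}
with absolute constants. Moreover there is $c>0$ with $|\log c|\le\frac1{2j}$ such that
\[
\tilde\psi(x)=c^{-1}\Lambda_j^{1+a}\psi(x/\Lambda_j)\quad\text{satisfies}\quad N_1(\tilde\psi-\Psi_{m'})\le\eta_j .
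\]
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ and choose $\Lambda$, $\eta$, $\varepsilon$ in this order. Let $q=q(j)$ be as in Lemma \ref{lem:int}. By \eqref{eq:comp}, H\"older's inequality and \eqref{eq:mey} applied to $\Psi_m(2\,\cdot)$, in case (i) we have $N_1(\psi-\Psi_m)\lesssim_j\varepsilon^{1/2-1/q}$. This is at most $\eta$ for small $\varepsilon$.

In case (ii) we have $N_1(\psi)\lesssim_j1$. Let $\psi'$ be the $m\sigma$-solution in $B_{1/2}$ with the boundary data of $\psi$. The same argument gives $N_{1/2}(\psi-\psi')\lesssim_j\varepsilon^{1/2-1/q}$, and we take $\varepsilon$ so small that $N_{1/2}(\psi-\psi')\le\Lambda^{-2}\eta$. Lemma \ref{lem:exp}, applied to $\psi'-\Psi_m$, yields $c=1+\gamma$ with
\[
|\gamma|\lesssim_j\eta,\qquad N_{1/\Lambda}(\psi-c\Psi_m)\lesssim_j\Lambda^{-2}\eta .
\]
For small $\eta$ we have $|\log c|\le\frac1{2j}$. Since $a\le1$,
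\[
N_1(\tilde\psi-\Psi_m)=c^{-1}\Lambda^aN_{1/\Lambda}(\psi-c\Psi_m)\lesssim_j\Lambda^{-1}\eta .
\]
We fix $\Lambda$ so that the left side is at most $\eta/2$. For small $\varepsilon$ we also have $N_1(\Psi_m-\Psi_{m'})\le\eta/2$, by uniform continuity on $[0,j]$.

It remains to prove \eqref{eq:point}. By \eqref{eq:mey}, $\psi-\Psi_m$ is bounded in $C^{1,1-2/q}(\overline B_{1/2})$ in terms of $j$, and its $W^{2,2}$ norm is $\lesssim\eta$. By the Arzel\`a-Ascoli theorem, $\delta=\|\nabla(\psi-\Psi_m)\|_{L^\infty(B_{1/2})}$ tends to $0$ uniformly as $\eta\to0$. Both functions vanish on the axes, so
\[
|\psi-\Psi_m|\le\delta\min(|x_1|,|x_2|)\le\delta\, r|\sin2\theta| .
\]
Once $\delta\Lambda$ is small, \eqref{eq:point} follows from \eqref{eq:prof}.
\end{proof}

Call a sequence $(j_k,m_k)_{k\ge1}$, with integers $j_k$, \emph{admissible} if
\[
1=j_1\le j_2\le\cdots,\qquad0\le m_k\le j_k,\qquad|m_k-m_{k-1}|\le\varepsilon_{j_k}\quad(k\ge2).
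\]
Put $R_0=1$ and $R_k=\Lambda_{j_k}R_{k-1}$. Let $\mathcal K_n$ be the set of symmetric $H\in L^2(B_{R_n})$ such that, for $1\le k\le n$,
\begin{equation}\label{eq:K}
|H|\le j_k\ \text{ in }B_{R_k},\qquad\frac1{|B_{R_k}|}\int_{B_{R_k}}|H-m_k\sigma|\le\varepsilon_{j_k}.
\end{equation}
This set is closed, bounded and convex. Define $\alpha(t)=a(m_k)$ for $R_{k-1}\le t<R_k$, and $\alpha(t)=a(m_1)$ for $t<1$. Let $x_*=(1,1)/\sqrt2$.

\begin{lemma}\label{lem:iter}
Let $H\in\mathcal K_n$. The $H$-solution in $B_{R_n}$ with the boundary data of $\Psi_{m_n}$ is positive at $x_*$. Let $\psi_H$ be this solution divided by its value at $x_*$. Then:
\begin{enumerate}
\item[(i)] For $k\le n$, $N_{R_k}(\psi_H)$ is bounded by a constant independent of $n$ and $H$.
\item[(ii)] There is an absolute constant $C$ such that, for $k\le n$ and $R_{k-1}/2\le r\le R_k/2$,
\begin{equation}\label{eq:logv}
\Big|\log|\nabla\psi_H|-\int_1^r\frac{\alpha(t)}t\dd t\Big|\le C+\sum_{l=2}^k\frac1{2j_l}.
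\end{equation}
\item[(iii)] There is an absolute constant $C_0\ge2$ such that $\psi=\psi_H$ satisfies
\begin{equation}\label{eq:crude}
|\psi|\le C_0(1+r)^3\ \ \text{for }r\le\tfrac{R_n}2,\qquad\sigma\psi\ge C_0^{-1}r^{1/2}|\sin2\theta|\ \ \text{for }1\le r\le\tfrac{R_n}2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the solution and write $a_k=a(m_k)$. Start with Lemma \ref{lem:step}(i) at scale $R_n$, and then apply Lemma \ref{lem:step}(ii) at the scales $R_n,R_{n-1},\dots,R_1$. The induction continues because $\eta_{j_k}\le\eta_{j_{k-1}}$. We obtain numbers $A_k>0$ such that
\[
N_1\Big(\frac{\psi(R_k\,\cdot)}{A_kR_k}-\Psi_{m_k}\Big)\le\eta_{j_k},\qquad
A_{k-1}=c_k\Lambda_{j_k}^{-a_k}A_k,\qquad|\log c_k|\le\frac1{2j_k}.
\]
By \eqref{eq:point}, for $R_{k-1}/2\le r\le R_k/2$,
\[
\psi\sim G\,r\sin2\theta,\qquad|\nabla\psi|\sim G,\qquad G:=A_k(r/R_k)^{a_k}.
\]
The case $k=1$ shows that $\psi(x_*)>0$. After the normalization we have $A_1R_1^{-a_1}\sim1$. Part (i) follows, and so does
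\[
\log G=\int_1^r\frac{\alpha(t)}t\dd t-\sum_{l=2}^k\log c_l+O(1),
\]
which gives (ii).

Since $4^{k-1}\le R_{k-1}\le2r$, the last sum is at most $\frac12\log(2r)$ in absolute value. As $0\le\alpha\le1$, we get $r^{-1/2}\lesssim G\lesssim r^{3/2}$. In $B_{1/2}$ the function $\psi_H$ is bounded by an absolute constant, by \eqref{eq:mey} at scale $R_1$ and $j_1=1$. This proves (iii).
\end{proof}

\subsection{Choice of the density}

The bounds \eqref{eq:crude} are crude, but $C_0$ does not depend on the admissible sequence. We choose $M$ to vary so slowly that these bounds alone place $M(\psi)$ in $\mathcal K_n$.

Let $m\in(0,\infty]$ be as in Theorem \ref{thm:main}. Choose integers $1=J_0\le J_1\le\cdots$ tending to infinity so slowly that $\sum_i\varepsilon_{J_i}=\infty$. Next choose $d_i>0$, for $i\ge-1$, such that
\begin{equation}\label{eq:d}
d_i\le\tfrac16\varepsilon_{J_{i+1}},\qquad\sum_{l\le i+1}d_l\le J_i\quad(i\ge0),\qquad\sum_{l}d_l=m .
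\end{equation}
For instance, with $J_{-2}=J_{-1}=1$, let $d_i$ be the smaller of $\frac16\varepsilon_{J_{i+1}}$ and $\frac12\big(\min(J_{i-1},m)-\sum_{l<i}d_l\big)$. If the total were less than $m$, the divergence of $\sum\varepsilon_{J_i}$ would give a contradiction.

Put $t_{-1}=0$ and $t_0=1$. Choose $t_1,t_2,\dots$ successively so large that
\begin{equation}\label{eq:t}
t_i\ge t_{i-1}^8+1,\qquad8C_0J_i\,t_i^{-1/4}\le\varepsilon_{J_i},\qquad t_{i+1}\ge C_0(1+\Lambda_{J_{i-1}}t_i)^3\qquad(i\ge1).
\end{equation}
Finally, let $M$ be a smooth odd function with $0<M'\le1$ and $M(t_{i+1})-M(t_i)=d_i$ for $i\ge-1$. Then $M(t)\to m$ as $t\to\infty$.

We now define the sequence, starting from $R_0=1$. If $R_{k-1}\in[t_i,t_{i+1})$, set
\[
j_k=J_i,\qquad m_k=M(t_i),\qquad R_k=\Lambda_{j_k}R_{k-1}.
\]
By \eqref{eq:t} we have $C_0(1+R_k)^3\le t_{i+2}$, so $i$ increases by at most one at each step. By \eqref{eq:d} the sequence is admissible. Also $j_k\to\infty$ and $m_k\to m$.

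\begin{lemma}\label{lem:inv}
Let $\psi$ be a symmetric function satisfying \eqref{eq:crude}. Define $H=M(\psi)$ in $B_{R_n/2}$ and $H=m_n\sigma$ in the rest of $B_{R_n}$. Then $H\in\mathcal K_n$.
\end{lemma}

\begin{proof}
Fix $k\le n$, with $R_{k-1}\in[t_i,t_{i+1})$, and write $R=R_k$. The region where $H=m_n\sigma$ meets $B_R$ only if $k=n$, and there it contributes nothing to the integral in \eqref{eq:K}. Elsewhere in $B_R$ we have $|\psi|\le t_{i+2}$. Hence $|H|\le M(t_{i+2})\le J_i$, which is the first condition in \eqref{eq:K}.

If $i=0$, then $|H|$ and $m_k$ are both at most $M(t_2)\le\frac12\varepsilon_1$, and the second condition follows.

Let $i\ge1$. At the points of $B_R\cap B_{R_n/2}$ with $r\ge R^{3/4}$ and $|\sin2\theta|\ge C_0R^{-1/4}$, \eqref{eq:crude} gives $\sigma\psi\ge R^{1/8}\ge t_{i-1}$. At such points
\[
|H-m_k\sigma|\le d_{i-1}+d_i+d_{i+1}\le\tfrac12\varepsilon_{J_i}.
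\]
The remaining points occupy at most a fraction $2C_0t_i^{-1/4}$ of $B_R$, and there $|H-m_k\sigma|\le2J_i$. By \eqref{eq:t} they contribute at most $\frac12\varepsilon_{J_i}$ to the average.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The function $x_1x_2$ satisfies \eqref{eq:crude}, so $\mathcal K_n$ is not empty. For $H\in\mathcal K_n$ let $T(H)$ be the coefficient associated with $\psi_H$ in Lemma \ref{lem:inv}. By Lemmas \ref{lem:iter} and \ref{lem:inv}, $T$ maps $\mathcal K_n$ into itself.

By \eqref{eq:comp} and dominated convergence, $H\mapsto\psi_H$ is continuous from $\mathcal K_n\subset L^2$ into $W^{2,2}(B_{R_n})$. Its range is bounded by Lemma \ref{lem:iter}(i), hence precompact in $C(\overline B_{R_n})$. Thus $T$ is continuous and compact, and Schauder's theorem gives a fixed point. The corresponding function $\psi_n$ is an $M(\psi_n)$-solution in $B_{R_n/2}$.

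By Lemma \ref{lem:iter}(i) and \eqref{eq:mey}, a subsequence of $\psi_n$ converges weakly in $W^{2,2}_{\rm loc}(\R^2)$ and strongly in $C^1_{\rm loc}(\R^2)$. The limit $\psi$ is a symmetric $M(\psi)$-solution in every ball. It satisfies \eqref{eq:logv} for all $k$, and \eqref{eq:crude} without the upper restriction on $r$.

Put $v=\nabla^\perp\psi$ and $\rho=M'(\psi)$. Then $0<\rho\le1$ and $\rho v=\nabla^\perp M(\psi)$, so \eqref{eq:mass} holds. By \eqref{eq:weak} and de Rham's theorem, \eqref{eq:mom} holds for some pressure $P$. Since $\rho v\cdot\nabla v\in L^2_{\rm loc}$, interior regularity for the Stokes system and a bootstrap show that the solution is smooth. Symmetry gives $v(0)=0$. Since $\psi$ is unbounded, $\sup|H|=m$.

Finally, $\alpha(t)\to a(m)$ as $t\to\infty$. As $j_l\to\infty$ and $k\lesssim\log r$, the right side of \eqref{e	q:logv} is $o(\log r)$. This gives \eqref{eq:rate} and completes the proof. \qed

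\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We use Widman's hole-filling argument \cite{Wi}. Write $v=\nabla^\perp\psi$. Then $\psi$ is an $H$-solution in every ball. Since $v$ is not constant, $N_{r_0}(\psi)>0$ for some $r_0\ge1$. Let $r_k=2^kr_0$. By \eqref{eq:hole} and the monotonicity of $\mu$, there are absolute constants $c_1,c_0>0$ such that
\[
\log N_{r_{k+1}}(\psi)-\log N_{r_k}(\psi)\ge\frac{c_1}{1+\mu(r_{k+1})}\ge c_0\int_{r_{k+1}}^{r_{k+2}}\frac{\dd t}{t\,(1+\mu(t))}.
\]
Let $r_{k+1}\le R<r_{k+2}$. Summing, we obtain
\[
\log N_{r_k}(\psi)\ge c_0\int_1^R\frac{\dd t}{t\,(1+\mu(t))}-C,
\]
with $C$ independent of $R$. On the other hand, \eqref{eq:cacc} with $\ell=\psi(0)$ gives
\[
N_{r_k}(\psi)\lesssim(1+\mu(R))\sup_{|x|\le R}|v| .
\]
These two inequalities yield \eqref{eq:lower}. \qed

\end{document}
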